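# Counting islands from a single dynamical spectrum in Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamical spectrum is the distribution of one scalar observable along an orbit. Numerical work suggests that the spectrum of a resonant orbit shows one U-shaped structure per island, but this reading fails when the structures overlap. We prove that the spectrum nevertheless determines the exact number of islands. For two and three degrees of freedom this holds for every analytic observable with nondegenerate critical points and distinct critical values, and we give an explicit counting rule. For any number of degrees of freedom it holds for a generic analytic observable. It is false for $C^\infty$ observables. The spectrum also gives the dimension of the torus and separates tori from chaotic components, with no mixing assumption. Finally, we derive criteria that use only the histogram of a finite orbit and prove that they converge.

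## 1 Introduction

Many methods have been proposed for deciding the nature of an orbit in a Hamiltonian system. One of the simplest is to inspect the distribution of some quantity along the orbit, called its dynamical spectrum [1,2]. Zotos [3] used the observables

$$g=\frac{x+p_x-xp_x}{p_y},\qquad w=\frac{(x-p_x)-(z-p_z)}{p_y}\tag{1}$$

on the section $y=0$, $p_y>0$ of a galactic model with two (2D) and three (3D) degrees of freedom. He found numerically that the number of U-shaped structures equals the number of islands. He also found that the shape of the spectrum distinguishes chaotic components, and that its maximum height separates order from chaos.

Later methods use the order of the points in time. Weighted Birkhoff averages converge very rapidly on tori [4–6]. Ruth and Bindel [7] obtain the number of islands from the roots of an adaptive filter, and [8] extends this to higher dimensions. In both papers the identification of the islands is supported by experiments. The guarantees for chaotic orbits in [9,10] assume decay of correlations. To our knowledge, it has not been shown that a dynamical spectrum determines the number of islands.

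The closest mathematical results come from spectral theory. The singularities of a distribution at critical values go back to Van Hove [11]. Colin de Verdière [12] and Vũ Ngọc [13] recover the wells of a one-dimensional Hamiltonian from its semiclassical spectrum. We borrow the induction over critical values from [12]. Those works separate overlapping wells using quantum information, which is unavailable here.

We consider a system with $n\ge2$ degrees of freedom. Its section is a bounded open set $\Sigma\subset\mathbb R^D$, $D=2n-2$, and its Poincaré map preserves volume. An *observable* is a real-analytic function $g$ on $\Sigma$. Both functions in (1) are observables for the model of [3].

For an orbit $(\zeta_i)$, let $\nu_N$ give mass $1/N$ to each of $g(\zeta_0),\dots,g(\zeta_{N-1})$, rounded to bins of width $N^{-1/2}$. The *spectrum* is the weak limit $\nu$ of $\nu_N$, and $S$ denotes its density. We treat two kinds of orbit.

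A *regular orbit* lies on the image of an analytic embedding

$$K:M=\mathbb Z_p\times\mathbb T^d\to\Sigma,\qquad 1\le d\le n-1,\qquad \mathbb T=\mathbb R/2\pi\mathbb Z .$$

The map permutes the $p$ *islands* $M_j=\{j\}\times\mathbb T^d$ cyclically, and its $p$-th power rotates each by a nonresonant vector $\omega$. Let $m$ be the uniform probability measure on $M$, and put $G=g\circ K$. By equidistribution,

$$\nu=\nu_G:=G_*m=\sum_j\nu_j,\qquad \nu_j=G_*(m|_{M_j}).\tag{2}$$

Every analytic function $G$ on $M$ comes from some observable, by Cartan's extension theorem [14]. We call $G$ *admissible* if its critical points are nondegenerate and have pairwise distinct values.

A *chaotic component* is an invariant set of positive volume on which the normalized volume $\mu$ is ergodic. Almost every orbit in it has spectrum $g_*\mu$, for all observables $g$. The definition is motivated by Pesin's theorem [15]. For a $C^2$ volume-preserving diffeomorphism of a compact manifold, the region with no zero Lyapunov exponent is, up to a null set, a countable union of such sets.

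Our main result is that **$\nu_G$ alone determines $d$, $p$ and the spectra of the individual islands, however much these overlap.** This holds for every admissible analytic $G$ when $d\le2$, and for generic analytic $G$ when $d\ge3$.

Sections 2 and 3 treat 2D and 3D systems. Section 4 treats any number of degrees of freedom, together with chaotic components and finite orbits. Section 5 contains the discussion.

## 2 Application to 2D Hamiltonian systems

We begin with two standard facts, valid for every $d$.

**Lemma 1.** *Let $\iota:M\to\mathbb R^b$ be an analytic embedding and let $G$ be analytic. Then $G+\ell\cdot\iota$ is admissible for almost every $\ell\in\mathbb R^b$.*

*Proof.* Since $\iota$ is an immersion, the pairs $(x,\ell)$ with $x$ critical for $G+\ell\cdot\iota$ form a manifold of dimension $b$. The regular values of its projection to $\ell$ are exactly the $\ell$ for which all critical points are nondegenerate. They form an open set, of full measure by Sard's theorem.

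Locally on this set, the critical points $x_i(\ell)$ and values $c_i(\ell)$ are smooth, and $\nabla c_i=\iota(x_i)$. For $i\ne j$ the gradient of $c_i-c_j$ is nonzero, so $c_i=c_j$ only on a null set. ∎

Thus almost every linear correction $\ell\cdot\zeta$, however small, makes the observables (1) admissible on a given chain of islands.

For a compactly supported distribution $u$ on $\mathbb R$, let $\operatorname{sing}u$ be the set of points near which $u$ is not a real-analytic function. Put

$$\hat\nu(t)=\int e^{its}\,d\nu(s),\qquad E_\nu(T)=\frac1T\int_T^{2T}|\hat\nu(t)|^2\,dt.\tag{3}$$

**Lemma 2.** *Let $G$ be analytic.*

*(a) If $I$ is an open interval, a union of components of $G^{-1}(I)$ containing no critical point contributes to $S$ a function analytic on $I$.*

*(b) If $G$ is admissible, $\operatorname{sing}\nu_j$ is the set of critical values of $G$ on $M_j$, and $\operatorname{sing}\nu_G$ is the set of all critical values.*

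*(c) If $G$ is admissible, $C^{-1}T^{-d}\le E_{\nu_G}(T)\le CT^{-d}$ for some $C$ and all $T\ge1$. In particular, $\nu_G$ determines $d$.*

*Proof.* The flow of $\nabla G/|\nabla G|^2$ identifies the set in (a) analytically with the product of a compact level manifold and $I$. Integration over that manifold gives (a).

For smooth $\chi$, stationary phase [16, Theorem 7.7.5] gives

$$\int e^{itG}\chi(G)\,dm=t^{-d/2}\sum_c b_c\,\chi(c)\,e^{itc}+O(t^{-d/2-1}),\qquad t\to+\infty,$$

where $c$ runs over the critical values and every $b_c\neq0$. The same formula holds on each island. Taking $\chi$ supported near one critical value shows that the spectrum is not smooth there. With (a), this proves (b).

Now take $\chi=1$. The cross terms oscillate, so $T^dE_{\nu_G}(T)$ has a positive limit. Since $\hat\nu_G$ is entire and nonzero, $E_{\nu_G}$ is continuous and positive. This proves (c). ∎

The next example shows what any counting rule must overcome.

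**Proposition 1.** *For every $d$, there are an admissible analytic function on two islands and an admissible $C^\infty$ function on one island with the same spectrum.*

*Proof.* For $d=1$, take $G(j,\theta)=j+\cos\theta$, $j=0,1$. On each circle choose an arc lying over $[1/3,2/3]$. Let $t_0(s)$ and $t_1(s)$ be the contributions of these arcs to $S$.

Remove both arcs, and join the lower end of each gap to the upper end of the other. This produces a single circle. Parametrize the two new arcs by $s$, and give them the densities

$$(1-\chi)t_0+\chi t_1\qquad\text{and}\qquad(1-\chi)t_1+\chi t_0,$$

where $\chi$ is smooth, increases from 0 to 1, and is constant near both ends.

The new circle carries a smooth positive probability density. Reparametrizing it by mass turns $s$ into an admissible $C^\infty$ function $\tilde G$ on $\mathbb T$. The two densities add up to $t_0+t_1$, so $\nu_{\tilde G}=\nu_G$.

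For $d>1$, add to both functions an admissible analytic $H(\theta_2,\dots,\theta_d)$ with oscillation less than 1. The critical values remain distinct, and both spectra are convolved with that of $H$. ∎

For $d=1$, approximate $\tilde G$ in $C^2$ by a trigonometric polynomial. We obtain analytic examples with one and with two islands, each having connected support and four infinite peaks in the same arrangement. Counting U-shaped structures therefore cannot work in general. We use analytic continuation instead.

Let $G$ be admissible and analytic. Let $c_1<\dots<c_r$ be the singular points of its spectrum, and put $c_{r+1}=\infty$. For $s\in(c_i,c_{i+1})$, attach to each component $C$ of $\{G<s\}$ a *record* consisting of:

- the set of values of the critical points lying in $C$;
- the contribution $S_C$ of $C$ to $S$ on $(c_i,c_{i+1})$.

An island lying entirely below $s$ has $S_C=0$. Before $c_1$ there are no records.

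Let $x$ be the critical point at the next singular value $c$. Call a component of $\{G<c\}$, and its record, *touched* if its closure contains $x$. By Morse theory [17, §3], passing $c$ fuses $x$ and the touched components into one component and leaves the others separate. Lemma 2(a) therefore justifies the following update.

> **(U)** Continue the function of every untouched record analytically across $c$. Replace the touched records, if any, by one new record, and create this record even if none is touched. Its set is the union of their sets with $\{c\}$. Its function is $S$ minus the sum of the continued functions.

After $c_r$ there is exactly one record per island. On each interval, the density of that island is the sum of the functions of the records that were eventually absorbed into its record. It remains to recognize the touched records without knowing $G$.

**Theorem 1.** *For $d=1$ and every admissible analytic $G$, a record is touched at $c$ if and only if $S_C(s)\to\infty$ as $s\uparrow c$. Hence $\nu_G$ determines $p$ and the spectra of the individual islands.*

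*Proof.* The function $S_C(s)$ is the sum of $1/(2\pi p|G'|)$ over the endpoints of $C$. If $C$ is touched, an endpoint tends to $x$, so the sum diverges. Otherwise $S_C$ is analytic across $c$. Thus (U) can be carried out from $S$ alone, by induction over the singular points. ∎

## 3 Application to 3D Hamiltonian systems

Here $d$ is 1 or 2, and Lemma 2(c) tells which. For $d=2$ a new difficulty appears. A local maximum produces no divergence, so we must trace it back to an earlier singularity.

**Theorem 2.** *For $d=2$ and every admissible analytic $G$, the touched records at a singular point $c$ are found as follows.*

1. *If $S$ is unbounded near $c$, they are those with $S_C(s)\to\infty$ as $s\uparrow c$.*
2. *If $S$ has a finite upward jump at $c$, there are none.*
3. *If $S$ has a finite downward jump, continue $S|_{s>c}$ analytically to the left of $c$ and subtract it from $S$. Continue the difference $R$ to the left until it first becomes unbounded, at a point $c'$. The only touched record is the one containing $c'$.*

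*Hence $\nu_G$ determines $p$ and the spectra of the individual islands.*

*Proof.* Use Morse coordinates $(u,v)$ at $x$. In these coordinates $m$ has a smooth positive density.

At a saddle, $G=c+uv$. Each of the four sectors contributes at least a positive multiple of $\log(1/|s-c|)$ to the density at level $s$. Each of the two lower sectors lies in one component of $\{G<c\}$. The touched components thus have divergent $S_C$, while the others have $S_C$ analytic across $c$. This is case 1.

At an extremum, $G=c\pm(u^2+v^2)$. The small level circle contributes a function with a finite positive limit on one side of $c$, and nothing on the other. The rest of $S$ is analytic across $c$. A minimum therefore gives an upward jump and touches no component. This is case 2.

A maximum gives a downward jump, and $R$ is exactly the contribution of the small circle. For $s<c$, let $U_s$ be the component of $\{G>s\}$ containing $x$. As long as its closure contains no other critical point, $U_s$ is a disc bounded by a regular circle $\gamma_s$. Let $(c',c)$ be the maximal interval on which this holds. By Lemma 2(a), $R$ continues analytically over $(c',c)$ as the contribution of $\gamma_s$.

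The boundary of $U_{c'}$ contains a critical point $x'$ with value $c'$. It is a limit of points with larger values, so it is not a maximum. If it were a minimum, $\gamma_s$ would shrink to it. The island would then be a union of two discs, that is, a sphere, whereas it is a torus. So $x'$ is a saddle. The circles $\gamma_s$ cross one of its upper sectors, and $R(s)\to\infty$ as $s\downarrow c'$.

Finally, $U_{c'}\setminus\{x\}$ is a connected subset of $\{G<c\}$. It contains a punctured neighbourhood of $x$ and has $x'$ in its closure. The unique touched component therefore contains $x'$. This proves case 3, and (U) again applies. ∎

## 4 Application to systems with any number of degrees of freedom

### 4.1 Resonant orbits

For $d\ge3$, a critical point of intermediate index need not have a real family of level sets shrinking to it. We replace the previous rule by a global one.

A *splitting* of $\nu_G$ is a representation as a finite sum of nonzero positive measures with pairwise disjoint singular sets. These sets then partition $\operatorname{sing}\nu_G$. For admissible $G$, (2) is a splitting with $p$ pieces.

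Fix $\sigma>0$. Let $B_\sigma$ be the separable Banach space of real functions

$$G(j,\theta)=\sum_{q\in\mathbb Z^d}a_{j,q}e^{iq\cdot\theta},\qquad \|G\|=\sum_{j,q}|a_{j,q}|e^{\sigma|q|_1}<\infty .$$

Every analytic function on $M$ lies in some $B_\sigma$. The real trigonometric polynomials on $M$ form a dense subalgebra $\mathcal P$. Let $\mathcal P_0$ consist of those with zero mean on every island.

**Theorem 3.** *For all $d,p,\sigma$, there is a residual set $\mathcal G\subset B_\sigma$ of admissible functions with the following property. For $G\in\mathcal G$, every piece of every splitting of $\nu_G$ is a sum of some of the $\nu_j$. Consequently, $p$ is the largest number of pieces in a splitting, and the only splitting with $p$ pieces is (2).*

For the proof, partition the critical values of an admissible $G$ into two sets $A$ and $B$. Call a compactly supported distribution $u$ *$A$-split* if

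$$u=u_A+u_B,\qquad \operatorname{sing}u_A\subset A,\qquad \operatorname{sing}u_B\subset B,$$

with both terms compactly supported. The decomposition is unique, because the difference of two choices of $u_A$ is analytic and compactly supported, hence zero. It follows that $u\mapsto u_A$ is linear and commutes with $d/ds$ and with multiplication by $s$.

Call $A$ *complete* if it contains, for each island, either all of its critical values or none of them.

**Lemma 3.** *Let $G\in\mathcal P$ be admissible. If $G_*(hm)$ is $A$-split for every $h\in\mathcal P_0$, then $A$ is complete.*

*Proof.* Let $V$ be the space of $h\in\mathcal P$ for which $G_*(hm)$ is $A$-split. Since $G_*(Ghm)=s\,G_*(hm)$, we have $GV\subset V$.

Let $h_j$ equal $G$ minus its mean on $M_j$, and zero on the other islands. Then $h_j\in\mathcal P_0$, so $Gh_j\in V$. This function is supported on $M_j$ and has integral $\int h_j^2\,dm>0$. Hence $V=\mathcal P$.

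Define the linear functional

$$L(h)=\big\langle (G_*(hm))_A,\,1\big\rangle,\qquad h\in\mathcal P .$$

For $f\in\mathcal P$, integration by parts on $M$ gives

$$G_*(\partial_if\;m)=\frac{d}{ds}\,G_*(f\,\partial_iG\;m).$$

Here $f\,\partial_iG\in V$. So the $A$-part of the left side is the derivative of a compactly supported distribution, and $L(\partial_if)=0$.

The functions $\partial_if$ span $\mathcal P_0$. Thus there are constants $\alpha_j$ with

$$L(h)=\sum_j\alpha_j\int_{M_j}h\,dm .$$

Taking $h=G^k$ gives

$$\langle(\nu_G)_A,s^k\rangle=\sum_j\alpha_j\int s^k\,d\nu_j\qquad(k\ge0).$$

A compactly supported distribution is determined by its moments. Therefore

$$(\nu_G)_A=\sum_j\alpha_j\nu_j,\qquad (\nu_G)_B=\sum_j(1-\alpha_j)\nu_j .$$

At a critical value of $M_j$, only $\nu_j$ is singular. If that value lies in $B$, then $\alpha_j=0$. If it lies in $A$, then $\alpha_j=1$. No island can have values in both sets. ∎

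*Proof of Theorem 3.* The admissible functions form an open subset of $B_\sigma$. It is dense by Lemma 1, applied to the embedding of $M$ given by the first harmonics of each island.

Cover this set by countably many open balls $U$, chosen so that on each one:

- the critical points vary continuously;
- the ordered critical values $c_1(G),\dots,c_r(G)$ stay in fixed bounded open intervals $I_1,\dots,I_r$ with disjoint closures.

Fix $U$, an integer $k\ge1$, and an index set $A\subset\{1,\dots,r\}$ that is not complete. We identify indices with critical values. Let $Z(U,A,k)$ consist of the $G\in U$ for which $\nu_G=u+v$, with $u,v\ge0$ satisfying the following conditions.

- For each real $s\notin\bigcup_{i\in A}I_i$, the measure $u$ has a density on $(s-1/k,s+1/k)$ that extends holomorphically to the disc of radius $1/k$ about $s$, with modulus at most $k$.
- The same holds for $v$ at each real $s\notin\bigcup_{i\notin A}I_i$.

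In this situation $u$ and $v$ have disjoint singular sets, so $\nu_G$ is $A$-split. Conversely, if $\nu_G$ is $A$-split with positive parts, compactness of the support gives $G\in Z(U,A,k)$ for some $k$.

*The set $Z(U,A,k)$ is closed in $U$.* Along a convergent sequence of functions, the measures $u$ and $v$ have mass at most 1 and a common compact support. They therefore have weakly convergent subsequences. By Montel's theorem, the limits satisfy the same conditions on every disc.

*It has empty interior.* Suppose otherwise, and choose $G\in\mathcal P$ in the interior. We vary the density by a change of variables, in the spirit of Moser [18]. Let $h=\cos(q\cdot\theta+\beta)$ on one island, with $q\ne0$, and let $h=0$ elsewhere. On that island put

$$\phi_\varepsilon(\theta)=\theta+\varepsilon\,\frac{q}{q\cdot q}\,\sin(q\cdot\theta+\beta),$$

and let $\phi_\varepsilon$ be the identity on the others. Its Jacobian determinant is exactly $1+\varepsilon h$.

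For small $\varepsilon$, the contraction principle gives an inverse $\psi_\varepsilon$ that is holomorphic and $O(\varepsilon)$-close to the identity on $\max_i|\operatorname{Im}\theta_i|\le2\sigma$. Since $G$ is entire, $G\circ\psi_\varepsilon\to G$ uniformly on this strip, and hence in $B_\sigma$. So $G\circ\psi_\varepsilon\in Z(U,A,k)$ for small $\varepsilon\neq 0$.

This function has the same critical values as $G$, and its spectrum is

$$\nu_{G\circ\psi_\varepsilon}=\nu_G+\varepsilon\,G_*(hm).$$

Both spectra are $A$-split, so $G_*(hm)$ is $A$-split. Such functions $h$ span $\mathcal P_0$. By Lemma 3, $A$ is complete, a contradiction.

Let $\mathcal G$ be the admissible functions outside all the sets $Z(U,A,k)$. It is residual. For $G\in\mathcal G$ and a piece $u$ of a splitting, the set $A=\operatorname{sing}u$ must be complete. By uniqueness of the $A$-part, $u$ is the sum of the corresponding $\nu_j$. ∎

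### 4.2 Chaotic components

For $d\ge3$, the stationary phase formula makes $\hat\nu_G$ integrable. The spectrum of a torus is then bounded and has no infinite peaks. Moreover, the maximum height changes when $g$ is rescaled. A reliable distinction comes instead from smoothness: chaotic spectra are smoother than regular ones.

The proof uses the averaging argument of projection theory [19,20] and an analyticity argument going back to Rényi [21].

**Theorem 4.** *Fix an observable $g$ and put $g_\ell=g+\ell\cdot\zeta$. For almost every $\ell\in\mathbb R^D$:*

*(a) the spectrum of every chaotic component satisfies $E_\nu(T)=O(T^{-(2n-2)+\varepsilon})$ for every $\varepsilon>0$;*

*(b) different chaotic components have different spectra.*

By contrast, Lemma 2(c) gives $E_\nu(T)\ge cT^{-(n-1)}$ for a regular orbit with admissible $G$.

*Proof.* There are at most countably many components, so it suffices to treat one component in (a) and one pair in (b).

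Let $\ell$ be a standard Gaussian vector. Since $\mu$ has bounded density,

$$\mathbb E\,|\hat\nu(t)|^2=\iint e^{it(g(\zeta)-g(\zeta'))}e^{-t^2|\zeta-\zeta'|^2/2}\,d\mu\,d\mu\le Ct^{-D}.$$

Hence $\sum_{j\ge0}2^{j(D-\varepsilon)}E_\nu(2^j)$ has finite expectation and is finite almost surely. For $2^j\le T<2^{j+1}$ we have $E_\nu(T)\le E_\nu(2^j)+2E_\nu(2^{j+1})$. Letting $\varepsilon$ run through a sequence tending to zero proves (a).

If $\mu\ne\mu'$ have the same spectrum for $g_\ell$, then

$$\int e^{i\ell\cdot\zeta}e^{ig(\zeta)}\,d(\mu-\mu')=0 .$$

The left side is the Fourier transform of a nonzero measure with bounded support. It is analytic in $\ell$ and not identically zero, so it vanishes only on a null set. ∎

### 4.3 Criteria for finite orbits

Call a regular orbit *Diophantine* if $|e^{iq\cdot\omega}-1|\ge a|q|^{-\tau}$ for some $a,\tau>0$ and all $q\ne0$. Let $W(\nu,\nu')$ be the supremum of $|\int f\,d(\nu-\nu')|$ over 1-Lipschitz functions $f$. For a Diophantine orbit,

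$$W(\nu_N,\nu_G)=O(N^{-\gamma}),\qquad \gamma=\frac1{2d+2\tau+1}.\tag{4}$$

To see this, normalize $f(0)=0$ and replace $f\circ G$ on each island by its Fejér mean of order $Q$. The uniform error is $O(Q^{-1/2})$. Each island is visited $N/p+O(1)$ times. Summing geometric series, each of the $O(Q^d)$ nonconstant harmonics contributes $O(Q^\tau/N)$. Take $Q\asymp N^{2\gamma}$. Binning adds only $O(N^{-1/2})$.

To separate order from chaos, define

$$J_N=\min_{1\le T\le\log N}T^{\,n-1/2}E_{\nu_N}(T).\tag{5}$$

To count islands, we use a minimum-complexity fit, as in [22]. Let $\mathcal M_k$ be the class of admissible functions on $\mathbb Z_{p'}\times\mathbb T^{d'}$, with $p'\le k$ and $1\le d'\le n-1$, such that:

- the function is holomorphic and bounded by $k$ on $\max_i|\operatorname{Im}\theta_i|<1/k$;
- $|\nabla G|+|\det\nabla^2G|\ge1/k$ on the real tori;
- distinct critical points have values at least $1/k$ apart.

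These classes increase with $k$ and exhaust the admissible analytic functions. Each is compact in $C^2$, by Montel's theorem and the persistence of nondegenerate critical points.

Say that $G'$ *fits* if $W(\nu_{G'},\nu_N)\le1/\log N$. Fix $k_*\ge1$. Let $k_N$ be the least $k\ge k_*$ for which $\mathcal M_k$ contains a fit. Let $p_N$ be the largest number of islands among the fits in $\mathcal M_{k_N}$.

**Theorem 5.** *(a) For an observable as in Theorem 4, $J_N\to0$ on almost every orbit of every chaotic component. On a Diophantine regular orbit with admissible $G$, $J_N$ has a positive limit.*

*(b) On a Diophantine regular orbit with admissible $G$, we have $p_N=p$ for all large $N$ in each of these cases:*

- *$d\le2$, with any choice of $k_*$;*
- *$d$ is arbitrary, $G\in\mathcal G$, and $k_*$ is large enough that $G\in\mathcal M_{k_*}$.*

*Proof.* (a) On a chaotic orbit, weak convergence gives $\limsup J_N\le T^{n-1/2}E_\nu(T)$ for each fixed $T\ge1$. The right side tends to zero as $T\to\infty$, because $n-\tfrac12<2n-2$.

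On a regular orbit, $|E_{\nu_N}(T)-E_\nu(T)|\le4T\,W(\nu_N,\nu)$. By (4),

$$J_N\to\inf_{T\ge1}T^{n-1/2}E_\nu(T),$$

and this is positive by Lemma 2(c).

(b) Choose $k_0\ge k_*$ with $G\in\mathcal M_{k_0}$, taking $k_0=k_*$ in the second case. By (4), $G$ fits for large $N$, so $k_N\le k_0$.

Suppose $p_N\ne p$ infinitely often. By compactness, a subsequence of the fits defining $p_N$ converges to an admissible analytic $G'$ with $p'\ne p$ islands and $\nu_{G'}=\nu_G$. Lemma 2(c) gives $d'=d$. For $d\le2$, this contradicts Theorem 1 or 2.

In the second case, $G$ itself is among the competing fits, so $p'>p$. The islands of $G'$ then split $\nu_G$ into more than $p$ pieces, contradicting Theorem 3. ∎

## 5 Discussion and conclusions

We have studied what can be recovered from the values of one observable once their order in time is discarded. The conclusions are as follows.

**1.** In 2D and 3D systems, the spectrum of every admissible analytic observable determines the number of islands and the spectrum of each island. Separated U-shaped structures are unnecessary. The result applies to almost every linear correction of the observables of [3].

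**2.** In any number of degrees of freedom, the same holds for a generic analytic observable. The islands correspond to the finest splitting of the spectrum.

**3.** Analyticity cannot be weakened to $C^\infty$ smoothness in any dimension.

**4.** For almost every linear correction of an observable, the spectrum distinguishes chaotic components from one another and from a given invariant torus. It also gives the dimension of that torus.

**5.** The criteria $J_N$ and $p_N$ use only a finite histogram, and they converge as stated in Theorem 5.

Compared with [3], the empirical counting rule is replaced by an exact one that handles overlaps and extends to every dimension. Compared with the counts in [7,8], ours is proved correct and uses less information. Unlike the guarantees in [9,10], Theorem 5(a) assumes no decay of correlations. None of our rules needs variational equations or a neighbouring orbit.

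The improvement concerns correctness and scope, and we claim no gain in speed. Analytic continuation is ill-conditioned, and we give no effective bound on the $N$ at which $p_N$ becomes exact. The approximation following Proposition 1 shows that spectra with different island numbers can be arbitrarily close. When the ordered trajectory is available, the methods of [7,8] remain the practical choice.

Sticky times, and orbits that are neither regular nor typical of a chaotic component, are outside our results. For $d\ge3$, genericity is meant in the sense of Baire. We do not know whether the spectrum determines $p$ for every admissible analytic observable in those dimensions.
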